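\documentclass[10pt]{amsart}
\usepackage[a4paper,hmargin=2.3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{hyp}[theo]{Hypothesis}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\law}{\operatorname{law}}
\newcommand{\mmse}{\operatorname{mmse}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\one}{\mathbf{1}}
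\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Growing-Rank Matrix Estimation with Inhomogeneous Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an $N\times N$ matrix of rank $M$ whose entries are observed through channels that may all be different. We determine the mutual information to leading order for every rank $1\ll M\ll N$. The factors have independent entries with general laws, and no block structure, regularity or positivity is asked of the arrangement of the channels. The answer is an explicit variational problem with one overlap per row. For uniformly sampled entries it is the formula of Kabashima, Krzakala, M\'ezard, Sakata and Zdeborov\'a, which is therefore exact at every sublinear rank that tends to infinity. As an application we obtain the Bayes error and the sharp recovery threshold for matrix completion from order $NM$ noisy entries sampled non-uniformly.
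\end{abstract}

\maketitle

\section{Introduction}

The entries of a data matrix are rarely measured alike. Some are missing, some are noisier than others, and the pattern need not be simple. Guionnet, Ko, Krzakala and Zdeborov\'a \cite{GKKZ} found the limits of estimation for such data when the hidden matrix has bounded rank and the noise has a positive semidefinite profile, made of blocks or sampled from a kernel. They left open the behavior at growing rank. This paper treats growing rank with an arbitrary profile.

The signal consists of vectors $x_1,\dots,x_N\in\R^M$ with independent coordinates. For each pair $i<j$ we observe
\begin{equation}\label{eq:model}
Y_{ij}\sim P_{ij}(\,\cdot\mid S_{ij}),\qquad S_{ij}=\frac{x_i\cdot x_j}{\sqrt M}.
\end{equation}
There are $NM$ unknowns, so the interesting regime is the one where the data carry an amount of information of order $NM$. This information may be spread thinly over all entries, as in the spiked Wigner model. It may also sit on about $NM$ randomly chosen entries, as in matrix completion or in a latent position graph of average degree about $M$. In the second case an observation cannot be linearized in the signal, and the reduction to Gaussian noise used in \cite{GKKZ} is not available. We cover both cases and any mixture of them.

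\subsection{Highlights of the main results}
The precise statements are in Section~\ref{sec:main}.
\begin{enumerate}
\item[(i)] \textbf{A replica formula with no structural assumption.} Suppose that $M\to\infty$, that each pair of rows carries little information, and that each row receives $O(M)$ information in total. Theorem~\ref{thm:main} shows that the mutual information is, up to $o(NM)$, the minimum of an explicit potential on $[0,1]^N$. The array $(P_{ij})$ is otherwise arbitrary and need not converge in any sense. Corollary~\ref{cor:mmse} gives the minimal mean squared error.

\item[(ii)] \textbf{Universality beyond Fisher information.} A channel enters the formula only through a concave function of one variable. For the weak smooth channels of \cite{GKKZ} this function is linear and its slope is half the Fisher information. In general it is not linear. The reason behind this universality is that the posterior law of a typical entry $S_{ij}$ is Gaussian (Proposition~\ref{prop:clt}), including beyond the algorithmic thresholds.

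\item[(iii)] \textbf{Exact limits of matrix completion.} For Gaussian factors and block-structured sampling rates and noise levels, we solve the variational problem. Theorem~\ref{thm:completion} gives the Bayes error and a sharp spectral threshold for recovery.
\end{enumerate}
We do not treat bounded rank, or rank proportional to $N$ with channels of fixed strength. In the latter regime the formula is false \cite{MKMZ}. We make no claim about efficient algorithms.

\subsection{Relation with previous work}
At bounded rank the replica formula for the spiked Wigner model is well understood; see \cite{LM,BM} and the references there. The reduction of weak channels to Gaussian ones was found in \cite{LKZ} and proved in \cite{KXZ}. Block profiles are treated in \cite{BR,GKKZ}, and interactions without convexity in \cite{Reeves,CMX}.

At growing rank the known results concern additive Gaussian noise on all entries. The rank-one formula is proved for $M=o(N^{1/20})$ in \cite{Reeves} and for $M=o(\sqrt{\log N})$ in \cite{BKR}; see \cite{MR} for a recent account. It holds at all sublinear ranks for rotationally invariant signals \cite{HK}. For general product priors and $M=N^{a}$, $a<1$, it was predicted in \cite{PBM}. The universality theorem of \cite{GKKZ} allows $M=o(N^{1/6})$, but the limit is computed there only at bounded rank.

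For general output channels, a formula was proposed in \cite{KKMSZ} for rank proportional to $N$, together with a message passing algorithm (see also \cite{PSC}). It was later shown to be incorrect in that regime \cite{MKMZ}. It has been rederived by the replica method for sparse sampling with $1\ll M\ll N$ \cite{CNYOY}. To our knowledge it had not been proved for any growing rank with nonlinear entrywise observations. The rigorous results of \cite{XMZK} concern dense random projections of the matrix, and guarantees for completion such as \cite{KMO} do not identify the constants.

Several of our tools are known. We perturb the model by side information and reveal a few rows, as in \cite{Montanari,LM}. The idea of identifying the information in a new observation through a conditional central limit theorem comes from \cite{RP}. The scalar channel of Section~\ref{sec:scalar} and its concavity come from generalized linear models \cite{BKMMZ}. Our lower bound is an adaptive interpolation \cite{BM,BMM}. Our upper bound is a maximum principle in the spirit of the Hamilton--Jacobi approach, and the potential has the form of the Hopf formula of \cite{CMX}. A union bound over overlaps appears in \cite{EK}.

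Two steps are new. Lemma~\ref{lem:iso} shows that the posterior means of the neighbors of a row are isotropic when tested against all matrices at once, and this yields the central limit theorem. In Section~\ref{sec:interp} we average only along ordered families of side fields, which removes all assumptions on the profile.

\section{Main results}\label{sec:main}

\subsection{Setting}
We consider a sequence of problems indexed by $N$. The rank, the priors and the channels may depend on $N$ in any way, while $C_0$ is a fixed constant. We write $X=(x_i^\mu)_{i\le N,\mu\le M}$ and regard it as a vector in $\R^{NM}$. Given $X$, the $Y_{ij}$ are independent with laws \eqref{eq:model}. The statistician knows the priors and the channels. We write $D$ for relative entropy, $I$ for mutual information and $\cN(m,v)$ for the Gaussian law.

\begin{hyp}[Product prior]\label{hyp:prior}
The $x_i^\mu$ are independent, and $x_i^\mu$ has a law $\pi_i$ with mean $0$, variance $1$ and fourth moment at most $C_0$.
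\end{hyp}

\begin{hyp}[Regularity of the channels]\label{hyp:channel}
There are numbers $\kappa_{ij}=\kappa_{ji}\ge0$, with $\kappa_{ii}=0$, such that
\begin{equation}\label{eq:KL}
D\big(P_{ij}(\cdot\mid s)\,\|\,P_{ij}(\cdot\mid s')\big)\le \kappa_{ij}(s-s')^2\qquad\text{for all }s,s'\in\R .
\end{equation}
\end{hyp}

\begin{hyp}[Diffuse information]\label{hyp:diffuse}
We have $M\to\infty$, $\ \kappa_*:=\max_{i,j}\kappa_{ij}\to0$ and $\max_i\sum_j\kappa_{ij}\le C_0M$.
\end{hyp}

Here are two examples.
\begin{enumerate}
\item[(a)] \emph{Dense noise.} If $Y_{ij}=x_i\cdot x_j/\sqrt N+\sqrt{\Delta_{ij}}\,W_{ij}$ with standard Gaussian $W_{ij}$, then $\kappa_{ij}=M/(2N\Delta_{ij})$. The hypotheses hold for $1\ll M\ll N$ and any variances bounded from below.
\item[(b)] \emph{Sampled entries.} Let $P$ be a fixed channel satisfying \eqref{eq:KL}, such as a logistic link, or any channel preceded by Gaussian noise. Suppose that entry $ij$ is observed through $P$ with probability $p_{ij}$ and is missing otherwise. Then $\kappa_{ij}$ is proportional to $p_{ij}$. The hypotheses ask that $\max p_{ij}\to0$ and that the expected degrees be $O(M)$.
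\end{enumerate}
Rectangular matrices are included: split $[N]$ into two groups and let the channels inside each group be trivial.

\subsection{The effective scalar channels}\label{sec:scalar}
For $v\in[0,1]$ let $m\sim\cN(0,1-v)$, let $s=m+\sqrt v\,z$ with $z$ an independent standard Gaussian, and let $y\sim P_{ij}(\cdot\mid s)$. Define
\[
\iota_{ij}(v)=I(s;y\mid m).
\]
This is what one learns from $Y_{ij}$ about an entry already known up to a Gaussian error of variance $v$. For $x\sim\pi_i$, $r\ge0$ and $q\in[0,1]$, define
\[
\psi_i(r)=I(x;\sqrt r\,x+z),\qquad \psi_i^*(q)=\sup_{r\ge0}\Big\{\psi_i(r)-\frac r2(1-q)\Big\}.
\]
The replica symmetric potential is the lower semicontinuous function on $[0,1]^N$ given by
\begin{equation}\label{eq:potential}
\varphi(q)=\cH(q)+\sum_{i}\psi_i^*(q_i),\qquad \cH(q)=\frac1M\sum_{i<j}\iota_{ij}(1-q_iq_j).
\end{equation}

\subsection{The limit of the mutual information and consequences}

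\begin{theo}[Replica formula for an arbitrary profile]\label{thm:main}
Under Hypotheses \ref{hyp:prior}, \ref{hyp:channel} and \ref{hyp:diffuse},
\[
\lim_{N\to\infty}\Big(\frac{I(X;Y)}{NM}-\frac1N\min_{q\in[0,1]^N}\varphi(q)\Big)=0 .
\]
\end{theo}

The minimizers give the estimation error. As usual we add a weak Gaussian observation in order to differentiate.

\begin{cor}[Limiting MMSE]\label{cor:mmse}
Let $(\kappa'_{ij})$ be a second array satisfying Hypothesis~\ref{hyp:diffuse}. In addition to $Y$, observe $Y'_{ij}=\sqrt{\lambda\kappa'_{ij}}\,S_{ij}+Z_{ij}$ with independent standard Gaussian $Z_{ij}$. Let $\mathrm{MMSE}_{ij}(\lambda)=\E(S_{ij}-\E[S_{ij}\mid Y,Y'])^2$, and let $q^\lambda$ be any minimizer of
\[
\varphi_\lambda(q)=\varphi(q)+\frac{\lambda}{2M}\sum_{i<j}\kappa'_{ij}(1-q_iq_j).
\]
Then for every $a>0$,
\[
\lim_{N\to\infty}\int_0^a\Big|\frac1{NM}\sum_{i<j}\kappa'_{ij}\big(\mathrm{MMSE}_{ij}(\lambda)-(1-q_i^\lambda q_j^\lambda)\big)\Big|\,d\lambda=0 .
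\]
\end{cor}

When the profile has structure, the dimension of the variational problem drops.

\begin{cor}[Block profiles and regular sampling]\label{cor:block}
Assume Hypotheses \ref{hyp:prior}, \ref{hyp:channel} and \ref{hyp:diffuse}.
\begin{enumerate}
\item Let $M=o(N)$ and $[N]=I_1\sqcup\dots\sqcup I_n$ with $n$ fixed and $|I_s|/N\to\rho_s>0$. Suppose that the prior is a fixed law $\pi_s$ on $I_s$, that the channel is constant on each $I_s\times I_t$, and that $\frac NM\iota_{ij}\to\iota_{st}$ uniformly on that block. Then
\[
\lim_{N\to\infty}\frac{I(X;Y)}{NM}=\min_{q\in[0,1]^n}\Big\{\frac12\sum_{s,t}\rho_s\rho_t\,\iota_{st}(1-q_sq_t)+\sum_s\rho_s\psi_s^*(q_s)\Big\}.
\]
\item In example (b), suppose that all rows have the same fixed prior and that $\sum_jp_{ij}=cM$ for every $i$. Let $\iota$ be the function attached to $P$. Then, whatever the sampling probabilities,
\begin{equation}\label{eq:KKMSZ}
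\lim_{N\to\infty}\frac{I(X;Y)}{NM}=\min_{q\in[0,1]}\ \sup_{r\ge0}\Big\{\frac c2\,\iota(1-q^2)+\psi(r)-\frac r2(1-q)\Big\}.
\end{equation}
\end{enumerate}
\end{cor}

Formula \eqref{eq:KKMSZ} is the symmetric form of the prediction of \cite{KKMSZ}. The rectangular form is the case $n=2$ of part (1). In example (a) with a block profile we get $\iota_{st}(v)=v/(2\Delta_{st})$. This is the rank-one formula, now valid for $1\ll M\ll N$ and without the assumption that $1/\Delta$ is positive semidefinite.

\subsection{Application to matrix completion and degree-corrected graphs}
Let the factors be standard Gaussian and let $1\ll M\ll N$. Partition $[N]$ as in Corollary~\ref{cor:block}. An entry of $I_s\times I_t$ is observed with probability $c_{st}M/N$, after the addition of Gaussian noise of variance $\Delta_{st}>0$. We assume that the symmetric nonnegative matrix $(c_{st})$ is irreducible. Let $\lambda_*$ be the largest eigenvalue of
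\[
\Big(\frac{\sqrt{\rho_s\rho_t}\;c_{st}}{1+\Delta_{st}}\Big)_{s,t\le n}.
\]

\begin{theo}[Bayes-optimal matrix completion]\label{thm:completion}
The equations
\begin{equation}\label{eq:fixed}
\frac{q_s}{1-q_s}=\sum_t\frac{\rho_t\,c_{st}\,q_t}{\Delta_{st}+1-q_sq_t},\qquad s\le n,
\end{equation}
have a nonzero solution in $[0,1)^n$ if and only if $\lambda_*>1$. It is then unique and strictly positive. Let $q$ be this solution if $\lambda_*>1$, and let $q=0$ otherwise. Then
\begin{equation}\label{eq:complMI}
\lim_{N\to\infty}\frac{I(X;Y)}{NM}=\frac14\sum_{s,t}\rho_s\rho_tc_{st}\log\Big(1+\frac{1-q_sq_t}{\Delta_{st}}\Big)-\frac12\sum_s\rho_s\big(\log(1-q_s)+q_s\big).
\end{equation}
Moreover, for distinct $i\in I_s$ and $j\in I_t$ with $c_{st}>0$,
\[
\lim_{N\to\infty}\E\big(S_{ij}-\E[S_{ij}\mid Y]\big)^2=1-q_sq_t .
\]
\end{theo}

The threshold involves $1+\Delta_{st}$ rather than $\Delta_{st}$, because the unresolved part of the signal acts as extra noise. With a single block and $c>1+\Delta$, the solution is
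\[
q=\tfrac12\Big(c-\sqrt{(c-2)^2+4\Delta}\Big).
\]
As $\Delta\to0$ this tends to $\min(c-1,1)$. Recovery thus starts at $M$ observed entries per row and becomes perfect at $2M$, the number of degrees of freedom.

As a second application, consider the sparse degree-corrected graph in which $i$ and $j$ are joined with probability $\frac MN\theta_i\theta_jf(S_{ij})$. Here $f$ is Lipschitz and bounded between two positive constants, and $\theta_i=\theta^{(s)}$ on $I_s$. Expanding the binary entropy shows that Corollary~\ref{cor:block}(1) applies, for any fixed priors satisfying Hypothesis~\ref{hyp:prior}, with
\[
\iota_{st}(v)=\theta^{(s)}\theta^{(t)}\,\E\big[f(z)\log f(z)-f_v(m)\log f_v(m)\big],\qquad f_v(m)=\E f(m+\sqrt v\,z),
\]
where $m\sim\cN(0,1-v)$.

\subsection{Outline of the paper}
Section~\ref{sec:univ} reduces the problem to bounded priors and regular channels. Section~\ref{sec:cavity} proves that the posterior law of a typical entry is Gaussian. Section~\ref{sec:interp} deduces Theorem~\ref{thm:main} by two interpolations. Section~\ref{sec:var} studies the variational problem and proves the remaining statements.

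We use the following standard facts about Gaussian channels \cite{GSV,PP}. Suppose that a vector $X$ is observed through $\sqrt u\,A X+Z$ together with other data, and let $\Gamma$ be its posterior covariance. The derivative in $u$ of the mutual information is $\frac12\E\Tr(A^\T A\,\Gamma)$, and it is non-increasing. If $A$ is the identity, the derivative of $\E\Tr\Gamma$ is $-\E\|\Gamma\|_{\rm HS}^2$. In particular each $\psi_i$ is increasing and strictly concave, and $2\psi_i'(r)\le 1/(1+r)$.

\section{Universality with respect to the channels and the priors}\label{sec:univ}

For a channel $P=(P_s)_{s\in\R}$ and a probability measure $\nu$ on $\R$, let $P_\nu=\int P_s\,\nu(ds)$. Let $J_P(\nu)$ be the mutual information between input and output when the input has law $\nu$. For every probability measure $Q$,
\begin{equation}\label{eq:golden}
\int D(P_s\|Q)\,\nu(ds)=J_P(\nu)+D(P_\nu\|Q).
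\end{equation}
If $P$ satisfies \eqref{eq:KL} with constant $\kappa$, then taking $Q=P_{\int s\,d\nu}$ gives $J_P(\nu)\le\kappa\Var\nu$. Note also that $\iota(v)=\E J_P(\cN(m,v))$ with $m\sim\cN(0,1-v)$.

\begin{lem}[Shape of $\iota$]\label{lem:iota}
If $P$ satisfies \eqref{eq:KL} with constant $\kappa$, then $\iota$ is non-decreasing, concave and $\kappa$-Lipschitz.
\end{lem}

\begin{proof}
Write $s=m+g+g'$ as a sum of independent centered Gaussians with variances $1-v-a$, $a$ and $v$. The chain rule gives $\iota(v+a)-\iota(v)=I(g;y\mid m)\ge0$. Increasing $v$ at fixed $a$ amounts to hiding an independent summand of $m$. Since $g$ is independent of that summand, $I(g;y\mid m)$ can only decrease. So the increments of $\iota$ are non-increasing, and they are at most $\iota(a)-\iota(0)\le\kappa a$.
\end{proof}

We call a channel \emph{$(K,\kappa)$-regular} if $P_s=p_sQ$ for a probability measure $Q$, and there is a function $g$ on the output space such that, for all $s,s'$,
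\begin{equation}\label{eq:regular}
|\log p_s|\le g\le K,\qquad |p_s-p_{s'}|\le g\min(1,|s-s'|),\qquad \int g^2\,dQ\le K\kappa .
\end{equation}
Such a channel satisfies \eqref{eq:KL} with constant $Ke^K\kappa$, as one sees by bounding $D$ by the $\chi^2$-divergence. It remains regular if its output is erased with a probability that does not depend on $s$.

Let $d$ be the transport distance for the cost $\min(1,|s-s'|)$. It metrizes weak convergence, is jointly convex, decreases under convolution, and is bounded by the total variation distance. For a regular channel,
\begin{equation}\label{eq:Jlip}
|J_P(\nu)-J_P(\nu')|\le 2K\kappa\; d(\nu,\nu').
\end{equation}
To see this, let $f(s)=D(P_s\|P_\nu)=\int(p_s\log(p_s/p_\nu)-p_s+p_\nu)\,dQ$. By \eqref{eq:regular}, $|f(s)-f(s')|\le2K\kappa\min(1,|s-s'|)$. By \eqref{eq:golden}, $J_P(\nu')-J_P(\nu)\le\int f\,d(\nu'-\nu)$. Now exchange $\nu$ and $\nu'$.

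\begin{lem}[Regularization of a channel]\label{lem:reg}
For every integer $R\ge2$ there is $K$ with the following property. If $P$ satisfies \eqref{eq:KL} with constant $\kappa$, there is a $(K,\kappa)$-regular channel $P^R$ such that, for every $\nu$,
\[
|J_P(\nu)-J_{P^R}(\nu)|\le C\kappa\,\frac{\log R}{R}\int(1+s^4)\,\nu(ds),
\]
where $C$ is a universal constant.
\end{lem}

\begin{proof}
Let $G$ be the grid of mesh $1/R$ in $[-R,R]$. It has at most $R^4$ points. Given $s$, define a random $\tilde s\in G$ as follows. With probability $R^{-4}$ it is uniform on $G$. Otherwise, clip $s$ to $[-R,R]$ and round it without bias to a neighboring grid point. Then $\E(s-\tilde s)^2\le C(1+s^4)/R^2$ and $\E\tilde s^2\le C(1+s^2)$. Let $P^R_s=\E P_{\tilde s}$.

\emph{Regularity.} Let $Q$ be the average of the $P_u$ over $u\in G$, and let $f_u=dP_u/dQ-1$. Write $\mathsf h^2(P,P')=\int(\sqrt{dP}-\sqrt{dP'})^2$, so that $\mathsf h^2\le D$. We have $|f_u|\le R^4$, and therefore $\int f_u^2\,dQ\le C_R\,\mathsf h^2(P_u,Q)\le C_R\kappa$. The density of $P^R_s$ is $p_s=1+\E f_{\tilde s}\in[R^{-4},R^4]$. The laws of $\tilde s$ at inputs $s$ and $s'$ are within $\min(1,R|s-s'|)$ in total variation. Hence \eqref{eq:regular} holds with $g=2R^4\max_u|f_u|$.

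\emph{Comparison.} Let $\ell_s=\log(dP^R_s/dP^R_\nu)$, so that $|\ell_s|\le L:=8\log R$. Put $T=\iint\ell_s\,dP_s\,\nu(ds)$. Apply \eqref{eq:golden} with reference measure $P^R_\nu$ to get
\[
J_P(\nu)+D(P_\nu\|P^R_\nu)=T+\int D(P_s\|P^R_s)\,\nu(ds).
\]
By convexity of $D$,
\[
0\le J_P(\nu)-T\le\int D(P_s\|P_s^R)\,\nu(ds),\qquad D(P_s\|P^R_s)\le C\kappa(1+s^4)/R^2 .
\]
Next, $J_{P^R}(\nu)=\iint\ell_s\,dP^R_s\,\nu(ds)$, and the Cauchy--Schwarz inequality gives
\[
\Big|\int\ell_s\,d(P_s-P^R_s)\Big|^2\le 2\,\mathsf h^2(P_s,P^R_s)\int\ell_s^2\,d(P_s+P^R_s).
\]
Since $|\ell_s|\le CL|1-e^{-\ell_s/2}|$, we have
\[
\int\ell_s^2\,dP^R_s\le CL^2\,\mathsf h^2(P^R_s,P^R_\nu)\le CL^2\kappa\Big(1+s^2+\int s'^2\,\nu(ds')\Big).
\]
Also $\int\ell_s^2\,dP_s\le2\int\ell_s^2\,dP^R_s+2L^2\mathsf h^2(P_s,P^R_s)$. Combining these bounds and integrating in $s$ proves the lemma.
\end{proof}

For $\Lambda>0$, let $\psi_{i,\Lambda}^*$ and $\varphi^\Lambda$ be defined like $\psi_i^*$ and $\varphi$, with the supremum restricted to $r\in[0,\Lambda]$. Given $q$, set
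\begin{equation}\label{eq:cap}
q^\Lambda_i=\min\big(q_i,\,1-2\psi_i'(\Lambda)\big).
\end{equation}
Then $|q^\Lambda_i-q_i|\le1/\Lambda$ and $\psi_i^*(q_i^\Lambda)=\psi_{i,\Lambda}^*(q_i^\Lambda)\le\psi_{i,\Lambda}^*(q_i)$. By Lemma~\ref{lem:iota}, $\varphi(q^\Lambda)\le\varphi^\Lambda(q)+C_0N/\Lambda$. Hence
\begin{equation}\label{eq:cap2}
0\le\min\varphi-\min\varphi^\Lambda\le C_0N/\Lambda .
\end{equation}

\begin{hyp}[Regular model]\label{hyp:reg}
Hypotheses \ref{hyp:prior}--\ref{hyp:diffuse} hold. For a constant $K$, every $\pi_i$ is supported in $[-K,K]$ and every $P_{ij}$ is $(K,\kappa_{ij})$-regular.
\end{hyp}

\begin{prop}[Reduction to the regular model]\label{prop:reduce}
It suffices to prove Theorem~\ref{thm:main} under Hypothesis~\ref{hyp:reg}.
\end{prop}

\begin{proof}
Replace the channels $P_{ij}$ by $P^R_{ij}$ one at a time. The step at $ij$ changes the mutual information by $\E[J_{P^R_{ij}}(\nu)-J_{P_{ij}}(\nu)]$, where $\nu$ is the law of $S_{ij}$ given the other observations. Since $\E S_{ij}^4$ is bounded, Lemma~\ref{lem:reg} bounds the total change by $CNM\log R/R$. The same lemma shows that $\cH$ changes by at most $CN\log R/R$. So we may assume that the channels are regular, after multiplying all $\kappa_{ij}$ by a constant.

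Now truncate each $x_i^\mu$ at a large level, then center and normalize it. This gives bounded variables $x_i'^\mu$ with $\E(x_i^\mu-x_i'^\mu)^2\le\eta^2$ and uniformly bounded fourth moments. Here $\eta$ is as small as we wish, uniformly in $i$ and $N$. The corresponding entries satisfy $\E|S_{ij}-S'_{ij}|\le2\eta$. Regard $(X,X')$ as the signal, and switch the input of the channels from $S_{ij}$ to $S'_{ij}$ one at a time. By \eqref{eq:Jlip}, the mutual information changes by at most $C\eta NM$.

Finally, apply Lemma~\ref{lem:reg} and \eqref{eq:Jlip} to the scalar Gaussian channel. They show that $\psi_i$ changes by an amount that tends to $0$ with $\eta$, uniformly in $i$ and on $[0,\Lambda]$. By \eqref{eq:cap2}, the same is true of $N^{-1}\min\varphi$.
\end{proof}

\section{Gaussian cavity fields}\label{sec:cavity}

In this section and the next, Hypothesis~\ref{hyp:reg} is in force. For fields $h\in[0,\infty)^N$, let $\cD_h$ consist of $Y$ and of the side observations $\sqrt{h_i}\,x_i+Z_i$, where the $Z_i$ are independent standard Gaussian vectors. For $u\ge0$ we write $h+u$ for $h+u\one$. We realize the $\cD_{h+u}$ as an increasing family, by adding independent Gaussian observations.

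Let $\hat X=(\hat x_i)$ be the posterior mean given $\cD_h$. Let $\Gamma$ be the posterior covariance of $X$, and let $\Gamma_i$ be that of $x_i$. Define
\[
q_i(h)=\frac1M\E|\hat x_i|^2,\qquad \sigma_\delta(h)=\frac1N\sum_i\big(q_i(h+\delta)-q_i(h)\big)=\frac{\E|\hat X(h+\delta)-\hat X(h)|^2}{NM}.
\]
Each $q_i$ takes values in $[0,1]$ and is non-decreasing in every $h_j$. Consequently, for every $a>0$,
\begin{equation}\label{eq:sigma}
\int_0^a\sigma_\delta(h+u)\,du\le\delta .
\end{equation}

Put $w_{ij}=\kappa_{ij}/M$, so that $\sum_jw_{ij}\le C_0$ and $w_{ij}\le\kappa_*/M$. For random variables $a_{ij}$ write
\[
\Av[a_{ij}]=\frac1N\sum_{i,j}w_{ij}\,\E a_{ij}.
\]
We write $\tr=M^{-1}\Tr$ for $M\times M$ matrices, and $\|\cdot\|$ for the operator norm.

The fields always stay in a bounded set independent of $N$. All statements are proved for arbitrary sequences of models and fields. Their $o(1)$ terms are therefore uniform over such fields and over erasures of the channels.

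\subsection{Concentration of the overlaps}

\begin{lem}[Weighted covariance matrices]\label{lem:op}
For deterministic $a_j\ge0$,
\[
\E\Big\|\sum_ja_jx_jx_j^\T\Big\|^2\le C\Big(\sum_ja_j+M\max_ja_j\Big)^2 .
\]
\end{lem}

\begin{proof}
For a unit vector $e$, the variables $(e\cdot x_j)^2$ are independent and uniformly subexponential. By Bernstein's inequality, $\sum_ja_j(e\cdot x_j)^2\le C\sum_ja_j+Ct\max_ja_j$ with probability at least $1-e^{-t}$. Take a union bound over a $1/4$-net of the sphere with at most $9^M$ points \cite{Vershynin}.
\end{proof}

Let $\Theta_i=\sum_jw_{ij}x_jx_j^\T$, so that $\E\|\Theta_i\|^2\le C$. By Jensen's inequality, the same bound holds when the $x_j$ are replaced by their conditional expectations given any data. Let $v_j$ denote either $x_j$ or such a conditional expectation. For arbitrary random vectors $b_i$,
\[
\sum_jw_{ij}|b_i\cdot v_j|\le \Big(\sum_jw_{ij}\Big)^{1/2}\,\Big\|\sum_jw_{ij}v_jv_j^\T\Big\|^{1/2}|b_i| .
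\]
The Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq:op}
\Av\Big[\frac{|b_i\cdot v_j|}{\sqrt M}\Big]\le C\Big(\frac1{NM}\sum_i\E|b_i|^2\Big)^{1/2}.
\end{equation}
No independence between $b$ and $v$ is needed here.

Let $p_{ij}(y\mid s)$, $Q_{ij}$ and $g_{ij}$ be the objects given by \eqref{eq:regular}, and let $\pi$ be the law of $X$. For a $2NM\times NM$ matrix $A$ and an independent standard Gaussian vector $Z$, define
\[
\cZ(A)=\int\prod_{i<j}p_{ij}\Big(Y_{ij}\,\Big|\,\frac{\xi_i\cdot\xi_j}{\sqrt M}\Big)\exp\Big(Z\cdot A(\xi-X)-\frac12|A(\xi-X)|^2\Big)\,\pi(d\xi).
\]
This is the partition function for the data $(Y,AX+Z)$.

\begin{lem}[Uniform concentration of the free energy]\label{lem:conc}
Let $\mathcal A$ be a family of matrices of uniformly bounded norm with $\log|\mathcal A|=o(NM)$. Then
\[
\E\max_{A\in\mathcal A}\big|\log\cZ(A)-\E\log\cZ(A)\big|=o(NM).
\]
\end{lem}

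\begin{proof}
We average successively over $Y$, $Z$ and $X$.

\emph{Step 1.} Removing the factor $ij$ changes $\log\cZ(A)$ by at most $g_{ij}(Y_{ij})$. Given $(X,Z)$, reveal the $Y_{ij}$ one at a time. The resulting martingale has increments bounded by $2K$. The sum of its conditional variances is at most $\sum_{i<j}\E[g_{ij}(Y_{ij})^2\mid X]\le CNM$. By Freedman's inequality and a union bound, the maximal deviation of $\log \cZ(A)$ from $\E[\log\cZ(A)\mid X,Z]$ has mean $o(NM)$.

\emph{Step 2.} The function $\E[\log\cZ(A)\mid X,Z]$ is $C\sqrt{NM}$-Lipschitz in $Z$. By Gaussian concentration and a union bound, its maximal deviation from $f_A(X)=\E[\log\cZ(A)\mid X]$ has mean $o(NM)$.

\emph{Step 3.} Let $X,X'\in[-K,K]^{NM}$. The function $f_A$ depends on $X$ through the exponential factor and through the laws of the $Y_{ij}$. We change these laws one at a time. By \eqref{eq:regular}, if $|\phi|\le g_{ij}$ then
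\[
\Big|\int\phi\,\big(p_{ij}(\cdot\mid s)-p_{ij}(\cdot\mid s')\big)\,dQ_{ij}\Big|\le K\kappa_{ij}\min(1,|s-s'|).
\]
Therefore
\[
|f_A(X)-f_A(X')|\le C\sqrt{NM}\,|X-X'|+K\sum_{i<j}\kappa_{ij}\min(1,|S_{ij}-S'_{ij}|).
\]
In particular the oscillation of $f_A$ is at most $CNM$. With $b_i=x_i-x_i'$, the last sum is at most
\[
\sqrt M\sum_{i,j}w_{ij}\big(|b_i\cdot x_j|+|b_i\cdot x'_j|\big)\le C\sqrt M\sum_i|b_i|\big(\|\Theta_i(X)\|^{1/2}+\|\Theta_i(X')\|^{1/2}\big).
\]
So $f_A$ is $C\sqrt{RNM}$-Lipschitz on the set $\mathcal G=\{\sum_i\|\Theta_i\|\le RN\}$. This set has probability at least $1-C/R$, which exceeds $1/2$ for large $R$.

Let $m_A$ be a median of $f_A$ conditionally on $\mathcal G$. A point of $\mathcal G\cap\{f_A\ge m_A+\eta NM\}$ differs from each point of $\mathcal G\cap\{f_A\le m_A\}$ in at least $c\eta^2NM/R$ coordinates. The second set has probability at least $1/4$. By the bounded differences inequality for the Hamming distance \cite{BLM}, the first set has probability at most $C\exp(-c\eta^4NM/R^2)$. The same holds for the lower tail. A union bound gives
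\[
\E\max_A|f_A-m_A|\le(\eta+C/R+o(1))NM .
\]
Let $\eta\to0$ and $R\to\infty$.
\end{proof}

In the next two lemmas, $u$ is uniform on a fixed subinterval of $[0,1]$ of positive length, and is independent of everything else. The quantities $\hat X$, $\Gamma$ and $q_i$ are taken at the field $h+u$.

\begin{lem}[Uniform concentration of the overlaps]\label{lem:cov}
Let $\mathcal B$ be a family of $NM\times NM$ matrices $0\preceq B\preceq I$ with $\log|\mathcal B|=o(NM)$. Then
\[
\E\max_{B\in\mathcal B}\big|\Tr B\Gamma-\E[\Tr B\Gamma\mid u]\big|=o(NM),\qquad
\E\max_{B\in\mathcal B}\big|\hat X^\T B\hat X-\E[\hat X^\T B\hat X\mid u]\big|=o(NM).
\]
\end{lem}

\begin{proof}
Fix $u$ and $\tau\in(0,1)$, and write $\cD=\cD_{h+u}$. Let $\mathcal I_B$ be the mutual information between $X$ and a new observation $\sqrt\tau B^{1/2}X+\tilde Z$, computed under the posterior given the realized $\cD$. Let $\Gamma^+=\E[\Gamma(h+u+\tau)\mid\cD]$, so that $\Gamma^+\preceq\Gamma$. For $s\le\tau$, the observation $\sqrt sB^{1/2}X+\tilde Z$ is a degradation of $\sqrt\tau X+\tilde Z$. Integrating the derivative of the mutual information over $s$ gives
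\[
\Tr B\Gamma^+\le\frac2\tau\,\mathcal I_B\le\Tr B\Gamma .
\]
Thus $|\Tr B\Gamma-\frac2\tau\mathcal I_B|\le\Tr(\Gamma-\Gamma^+)$. This bound does not depend on $B$, and its mean is $NM\sigma_\tau(h+u)$.

Let $A_B$ be obtained by stacking the diagonal matrix of the $\sqrt{h_i+u}$ on top of $\sqrt\tau B^{1/2}$. Bayes' rule gives $\mathcal I_B=\E[\log\cZ(A_0)-\log\cZ(A_B)\mid\cD]$. By Lemma~\ref{lem:conc}, $\E\max_B|\mathcal I_B-\E\mathcal I_B|=o(NM)$. Averaging over $u$ and using \eqref{eq:sigma}, the first quantity in the lemma is at most $(C\tau+o(1))NM$. Let $\tau\to0$.

For the second claim, write $\hat X^\T B\hat X=\E[X^\T BX\mid\cD]-\Tr B\Gamma$. The Hanson--Wright inequality \cite{Vershynin} and a union bound give $\E\max_B|X^\T BX-\Tr B|=o(NM)$.
\end{proof}

The next lemma is the main use of the assumption $\kappa_*\to0$. The matrices $B_i$ in it may depend on the data in any way.

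\begin{lem}[Isotropy of the neighbors]\label{lem:iso}
We have $\frac1N\sum_i\E|\tr\Gamma_i-(1-q_i)|\to0$. Moreover, for arbitrary random $M\times M$ matrices $0\preceq B_i\preceq I$,
\[
\Av\Big[\Big|\frac1M\hat x_j^\T B_i\hat x_j-q_j\tr B_i\Big|\Big]\to0 .
\]
\end{lem}

\begin{proof}
The model is invariant under permutations of the $M$ coordinates. Hence $\E[\hat x_j\hat x_j^\T\mid u]=q_jI+\beta_j(\one\one^\T-I)$ for some $\beta_j$. This matrix lies between $0$ and $I$, so $|\beta_j|\le1/(M-1)$. For a deterministic $0\preceq B\preceq I$ we get
\begin{equation}\label{eq:exch}
\E[\hat x_j^\T B\hat x_j\mid u]=q_j\Tr B+O(1).
\end{equation}
We also use that $\sum_j|a_j|\le2\max_{J\subset[N]}|\sum_{j\in J}a_j|$ for real numbers $a_j$. The first claim follows from Lemma~\ref{lem:cov} applied to the $2^N$ block-diagonal matrices with blocks $0$ or $I$, since $N=o(NM)$.

The second claim involves $NM^2$ parameters, which is too many for a union bound. We first reduce their number. Let $E_1,\dots,E_N$ be independent standard exponential variables, independent of everything else. For each $j$, let $i(j)$ be the index that minimizes $E_i/w_{ij}$, provided that the minimum is at most $1$. Otherwise leave $i(j)$ undefined. Then
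\[
\PP(i(j)=i)=\int_0^1w_{ij}\,e^{-t\sum_kw_{kj}}\,dt\ge e^{-C_0}w_{ij}.
\]
It therefore suffices to show that
\begin{equation}\label{eq:sparse}
\E\sum_{j:\ i(j)\text{ defined}}\big|\hat x_j^\T B_{i(j)}\hat x_j-q_j\Tr B_{i(j)}\big|=o(NM).
\end{equation}
The range of $i(\cdot)$ is contained in $\{i:E_i\le\kappa_*/M\}$, whose expected size is at most $N\kappa_*/M$. With probability at least $1-\sqrt{\kappa_*}$, the range has at most $N\sqrt{\kappa_*}/M$ elements. The complementary event contributes $o(NM)$ to \eqref{eq:sparse}, since each term is at most $CM$.

Fix such a map $i(\cdot)$. Fix also an $\eta$-net of $\{0\preceq B\preceq I\}$ in operator norm, with at most $(C/\eta)^{M^2}$ elements. Consider the block-diagonal matrices whose $j$-th block is $\one_{\{j\in J\}}B'_{i(j)}$, where $J$ is a subset of the domain of $i(\cdot)$ and each $B_i'$ is in the net. The logarithm of their number is at most
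\[
N\log2+NM\sqrt{\kappa_*}\,\log(C/\eta)=o(NM).
\]
By Lemma~\ref{lem:cov} and \eqref{eq:exch}, the left side of \eqref{eq:sparse} is at most $(C\eta+o(1))NM$. Let $\eta\to0$.
\end{proof}

\subsection{Cavity computations}
Fix $\delta\in(0,1]$. Let $u'$ and $u''$ be independent and uniform on $[0,\delta/3]$ and $[2\delta/3,\delta]$, and known to the observer. One prime refers to the data $\cD'=\cD_{h+u'}$, and two primes refer to $\cD''=\cD_{h+u''}$.

\begin{lem}[Gaussian projections]\label{lem:proj}
We have
\[
\Av\Big[d\Big(\law\Big(\frac{\hat x_j'\cdot x_i}{\sqrt M}\,\Big|\,\cD''\Big),\ \cN\Big(\frac{\hat x_j'\cdot\hat x''_i}{\sqrt M},\,q_j'(1-q_i'')\Big)\Big)\Big]\to0 .
\]
\end{lem}

\begin{proof}
\emph{Step 1: the variance concentrates.} The conditional variance is $V_{ij}=M^{-1}(\hat x_j')^\T\Gamma_i''\hat x_j'$. Split $\Gamma_i''=\Gamma_i^{\le}+\Gamma_i^{>}$ according to whether the eigenvalues are at most $L$ or larger than $L$. The derivative of $\E\Tr\Gamma$ in the field is $-\E\|\Gamma\|_{\rm HS}^2$, so $\E\|\Gamma''\|^2_{\rm HS}\le3NM/\delta$. Hence
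\[
\frac1N\sum_i\E\tr\Gamma_i^>\le\frac{3}{\delta L}.
\]
We have $\sum_jw_{ij}M^{-1}(\hat x_j')^\T\Gamma_i^>\hat x_j'\le\|\sum_jw_{ij}\hat x_j'(\hat x_j')^\T\|\,\tr\Gamma_i^>$, and $\tr\Gamma_i^>\le K^2$. By Lemma~\ref{lem:op}, the matrices $\Gamma_i^>$ contribute at most $C(\delta L)^{-1/2}$ to $\Av[V_{ij}]$.

Apply the second part of Lemma~\ref{lem:iso} at level $u'$, with $B_i=\Gamma_i^\le/L$ and with $B_i=I$. Apply its first part at level $u''$. Letting $L\to\infty$ after $N\to\infty$, we obtain
\begin{equation}\label{eq:var}
\Av\big[|V_{ij}-q_j'(1-q_i'')|\big]\to0,\qquad \Av\big[\big||\hat x_j'|^2/M-q_j'\big|\big]\to0 .
\end{equation}

\emph{Step 2: constant variance forces a Gaussian law.} Passing to a subsequence, we may assume that $\Av[1]$ is bounded below, since otherwise there is nothing to prove. Draw $(i,j)$ with probability proportional to $w_{ij}$. On the event $q_j'<\eta$, the distance in the lemma is at most $2\sqrt\eta+o(1)$ in probability, by \eqref{eq:var}. So we restrict to the event $q_j'\ge\eta$.

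Let $e=\hat x_j'/|\hat x_j'|$ and $s=e\cdot x_i$. By \eqref{eq:op} and \eqref{eq:var}, $s$ is tight, and $\Var(s\mid\cD'')-(1-q_i'')\to0$ in probability.

The data $\cD''$ consist of $\cD'$ and of the vectors $\sqrt\beta\,x_k+\tilde Z_k$, where $\beta=u''-u'\in[\delta/3,\delta]$. Let $\zeta=\sqrt\beta\,s+e\cdot\tilde Z_i$. Let $\mathcal F$ be generated by $(i,j,u',u'')$, by $\cD'$, and by all components of these vectors other than $\zeta$. Since $e$ is determined by $\cD'$, the variable $e\cdot\tilde Z_i$ is a standard Gaussian independent of $(\mathcal F,s)$. If $\nu=\law(s\mid\mathcal F)$, then the law of $s$ given $\cD''$ is
\[
\nu_\zeta(ds)\propto e^{-(\zeta-\sqrt\beta s)^2/2}\,\nu(ds).
\]
The measure $\nu_\zeta$, its mean and its variance are continuous functions of $(\nu,\beta,\zeta)$, for the weak topology on $\nu$.

The tuple $(\nu,\beta,q_i'',\zeta)$ is tight. Consider any subsequential limit in law. In the limit $\Var\nu_\zeta=1-q_i''$ almost surely, and $\zeta$ has a positive density given $(\nu,\beta,q_i'')$. By continuity, $\Var\nu_\zeta$ is constant in $\zeta\in\R$. But $\beta\Var\nu_\zeta$ is the second derivative of
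\[
\zeta\mapsto\log\int e^{\sqrt\beta\,\zeta s-\beta s^2/2}\,\nu(ds).
\]
This function is therefore quadratic, and $\nu_\zeta$ is Gaussian.

It follows that, before the limit, the distance from $\nu_\zeta$ to the Gaussian law with the same mean and variance tends to $0$ in probability. Multiply $s$ by $|\hat x_j'|/\sqrt M\le K$, use \eqref{eq:var}, and let $\eta\to0$.
\end{proof}

We now return to the field $h$ itself. Write $\cD=\cD_h$, $q_i=q_i(h)$ and $m_{ij}=\hat x_i\cdot\hat x_j/\sqrt M$.

\begin{prop}[Gaussian cavity fields]\label{prop:clt}
There is a constant $C$, depending only on $K$ and $C_0$, such that for every fixed $\delta\in(0,1]$,
\[
\Av\Big[d\big(\law(S_{ij}\mid\cD),\ \cN(m_{ij},1-q_iq_j)\big)\Big]\le C\sqrt{\sigma_{2\delta}(h)}+o(1).
\]
\end{prop}

\begin{proof}
Write $\sigma=\sigma_{2\delta}(h)$ and $U_{ij}=\hat x_i\cdot x_j/\sqrt M$. We use repeatedly that $d(\cN(m,v),\cN(m',v'))\le|m-m'|+|v-v'|^{1/2}$. We also use that the conditional laws of two variables are at expected distance at most the $L^1$ distance between the variables.

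\emph{Step 1: the law of $U_{ij}$.} Apply Lemma~\ref{lem:proj} with $i$ and $j$ exchanged. Both $\hat X'$ and $\hat X''$ are within mean square distance $\sigma NM$ of $\hat X$. By \eqref{eq:op}, we may replace them by $\hat X$ at a cost $C\sqrt\sigma$. We may replace $q'$ and $q''$ by $q$ at the same cost. The target law is then determined by $\cD$, and convexity of $d$ gives
\begin{equation}\label{eq:step1}
\Av\Big[d\big(\law(U_{ij}\mid\cD),\ \cN(m_{ij},q_i(1-q_j))\big)\Big]\le C\sqrt\sigma+o(1).
\end{equation}

\emph{Step 2: revealing a few rows.} Fix $\theta\in(0,1)$. Let $\cP$ be an independent random set that contains each index with probability $\theta$. Add $\theta^{-2}$ to the field on $\cP$, and call the extra observation $\mathcal U$. From now on, primes refer to this enriched model, with $\cP$ known.

We first check that $\mathcal U$ changes the posterior mean very little. Write $\mmse(\cdot)$ for the total posterior variance of $X$. Then
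\[
\frac\delta2\mmse(\cD_{h+\delta},\mathcal U)\ge I(X;\cD_{h+2\delta}\mid\cD_{h+\delta},\mathcal U)\ge I(X;\cD_{h+2\delta}\mid\cD_{h+\delta})-I(X;\mathcal U).
\]
The first term on the right is at least $\frac\delta2\mmse(\cD_{h+2\delta})$. The second is at most $\frac12\theta NM\log(1+\theta^{-2})$. Hence
\begin{equation}\label{eq:pin}
\frac{\E|\hat X''-\hat X|^2}{NM}=\frac1N\sum_i\E(q_i''-q_i)\le\sigma':=\sigma+\frac\theta\delta\log(1+\theta^{-2}).
\end{equation}

Let $\Av^{\cP}[a_{ij}]=\Av[a_{ij}\one_{\{j\in\cP\}}/\theta]$, which is the average conditioned on $j\in\cP$. Lemma~\ref{lem:proj} holds uniformly in $\cP$, so it holds for $\Av^\cP$. We make three replacements in it.
\begin{itemize}
\item For $j\in\cP$ we have $1-q_j'\le\theta^2$. Apply \eqref{eq:op}, with $i$ and $j$ exchanged, to $b_j=(x_j-\hat x'_j)\one_{\{j\in\cP\}}/\theta$. This replaces $\hat x_j'$ by $x_j$ in both inner products, at a cost $C\sqrt\theta$.
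\item The weights $w_{ij}^\cP=w_{ij}\one_{\{j\in\cP\}}/\theta$ are independent of $X$. They satisfy $M\max_j w_{ij}^\cP\le\kappa_*/\theta\to0$ and $\E(\sum_jw_{ij}^\cP)^2\le C_0^2+o(1)$. By Lemma~\ref{lem:op}, the proof of \eqref{eq:op} applies to them. With \eqref{eq:pin}, this replaces $x_j\cdot\hat x_i''/\sqrt M$ by $U_{ij}$ at a cost $C\sqrt{\sigma'}$.
\item In the same way, the variance $q_j'(1-q_i'')$ can be replaced by $1-q_i$ at a cost $C\theta+C\sqrt{\sigma'}$.
\end{itemize}
Precisely, we first replace the variance, then average the conditional laws given $\cD$, and then replace the inner products. Conditioning on $j\in\cP$ does not change the law of $(X,\cD)$. Letting $\theta\to0$ after $N\to\infty$, we obtain
\begin{equation}\label{eq:step2}
\Av\Big[d\big(\law(S_{ij}\mid\cD),\ \law(U_{ij}\mid\cD)*\cN(0,1-q_i)\big)\Big]\le C\sqrt\sigma+o(1).
\end{equation}
Since $q_i(1-q_j)+1-q_i=1-q_iq_j$, the bounds \eqref{eq:step1} and \eqref{eq:step2} prove the proposition.
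\end{proof}

\section{The two bounds --- interpolation}\label{sec:interp}

For $t\in[0,1]$, keep each $Y_{ij}$ independently with probability $t$ and erase it otherwise. Let $\cD_{t,h}$ be the resulting data together with the side observations, and let $q_i(t,h)$ and $\sigma_\delta(t,h)$ be as before. Put
\[
F(t,h)=\frac1MI(X;\cD_{t,h}).
\]
For fixed $N$, the function $F$ is continuously differentiable and the $q_i$ are Lipschitz. We have
\begin{equation}\label{eq:F}
F(0,h)=\sum_i\psi_i(h_i),\qquad F(1,0)=\frac{I(X;Y)}M,\qquad \partial_{h_i}F=\frac{1-q_i}2 .
\end{equation}

\begin{lem}[Derivative in $t$]\label{lem:dt}
For every $\eta>0$ there is $C_\eta$ such that, for every fixed $\delta\in(0,1]$, uniformly in $t$ and in bounded $h$,
\[
\big|\partial_tF(t,h)-\cH(q(t,h))\big|\le N\big(\eta+C_\eta\,\sigma_{2\delta}(t,h)+o(1)\big).
\]
\end{lem}

\begin{proof}
Let $\nu_{ij}$ be the posterior law of $S_{ij}$, and let $\nu^-_{ij}$ be the same law with the observation at $ij$ removed. Writing $J_{ij}=J_{P_{ij}}$, we have $M\partial_tF=\sum_{i<j}\E J_{ij}(\nu_{ij}^-)$.

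The removed observation carries information at most $C\kappa_*$. By Pinsker's inequality, $\E\,d(\nu_{ij},\nu_{ij}^-)\le C\sqrt{\kappa_*}$. Put $v_{ij}=1-q_iq_j$ and $\eps_{ij}=\E\,d(\nu_{ij},\cN(m_{ij},v_{ij}))$. By \eqref{eq:Jlip},
\[
\big|\E J_{ij}(\nu_{ij}^-)-\E J_{ij}(\cN(m_{ij},v_{ij}))\big|\le C\kappa_{ij}(\eps_{ij}+o(1)).
\]

It remains to identify the law of $m_{ij}$. The average of $\nu_{ij}$ is the law of $S_{ij}$, which tends to $\cN(0,1)$ uniformly by the Berry--Esseen theorem. So $\law(m_{ij})*\cN(0,v_{ij})$ is within $\eps_{ij}+o(1)$ of $\cN(0,1)$. By L\'evy's continuity theorem and compactness of $[0,1]$, for each $\eta>0$ there is $\eta'>0$ such that, for all $\mu$ and $v\in[0,1]$,
\[
d\big(\mu*\cN(0,v),\cN(0,1)\big)\le\eta'\quad\Longrightarrow\quad d\big(\mu,\cN(0,1-v)\big)\le\eta .
\]
Using \eqref{eq:Jlip} again,
\[
\big|\E J_{ij}(\nu_{ij}^-)-\iota_{ij}(v_{ij})\big|\le C\kappa_{ij}\big(\eta+\eps_{ij}/\eta'+o(1)\big).
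\]
Sum over $i<j$ and apply Proposition~\ref{prop:clt}. Conclude with $\sqrt\sigma/\eta'\le\eta+\sigma/(\eta\eta'^2)$, after renaming $\eta$.
\end{proof}

In both bounds below we fix $\Lambda>0$ and $\eps,\eta,\delta\in(0,1]$, and we write
\[
\mathrm{err}=N\big(\eta+2C_\eta\delta/\eps+o(1)\big).
\]

\subsection{The upper bound}

\begin{prop}[Upper bound]\label{prop:upper}
We have $F(1,0)\le\min\varphi+C_0N/\Lambda+N\eps/2+\mathrm{err}$.
\end{prop}

\begin{proof}
Let $\bar F(t,h)$ and $\bar q_i(t,h)$ be the averages of $F(t,h+u)$ and $q_i(t,h+u)$ over $u\in[0,\eps]$. The functions $u\mapsto q_i(t,h+u)$ are all non-decreasing. By Chebyshev's sum inequality, the average of $q_iq_j$ is at least $\bar q_i\bar q_j$. Since $\iota_{ij}$ is concave and non-decreasing, the average of $\cH(q)$ is at most $\cH(\bar q)$. Lemma~\ref{lem:dt} and \eqref{eq:sigma} then give, for all $h\in[0,\Lambda]^N$,
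\begin{equation}\label{eq:sub}
\partial_t\bar F(t,h)\le\cH(\bar q(t,h))+\mathrm{err}.
\end{equation}

Let $q^0$ be obtained from a minimizer of $\varphi$ by the truncation \eqref{eq:cap}. Then $\varphi(q^0)\le\min\varphi+C_0N/\Lambda$. Define
\[
G(t)=\max_{h\in[0,\Lambda]^N}\Big\{\bar F(t,h)-\frac12\sum_ih_i(1-q_i^0)\Big\}.
\]
We claim that $\bar q_i\ge q_i^0$ for every $i$ at any maximizer $h$. If $h_i<\Lambda$, this holds because the derivative in $h_i$, which is $(q_i^0-\bar q_i)/2$, is nonpositive. If $h_i=\Lambda$, the side observation alone gives $1-\bar q_i\le2\psi_i'(\Lambda)\le1-q_i^0$.

The function $G$ is Lipschitz. Where it is differentiable, $G'(t)=\partial_t\bar F(t,h)$ at a maximizer $h$. Since $\cH$ is non-increasing in each coordinate, \eqref{eq:sub} yields $G'\le\cH(q^0)+\mathrm{err}$ almost everywhere. By \eqref{eq:F}, $G(1)\ge F(1,0)$ and $G(0)\le\sum_i\psi_i^*(q_i^0)+N\eps/2$. Integrating over $t$ finishes the proof.
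\end{proof}

\subsection{The lower bound}

\begin{prop}[Lower bound]\label{prop:lower}
We have $F(1,0)\ge\min\varphi^\Lambda-N\eps/2-\mathrm{err}$.
\end{prop}

\begin{proof}
Let $r_i(q)$ be the maximizer of $\psi_i(r)-\frac r2(1-q)$ over $r\in[0,\Lambda]$. Since $\psi_i''$ is continuous and negative, $r_i$ is Lipschitz and non-decreasing. For $u\ge0$, let $h(s;u)$, $s\in[0,1]$, solve
\[
\partial_sh_i=r_i\big(q_i(1-s,h)\big),\qquad h(0;u)=u\one .
\]
The vector field is non-decreasing in every coordinate of $h$. So the Picard iterates for two ordered initial conditions are ordered, and
\[
h(s;u+a)\ge h(s;u)+a\one\qquad\text{for }a\ge0 .
\]
Put $\chi_s(u)=N^{-1}\sum_iq_i(1-s,h(s;u))$, a non-decreasing function of $u$ with values in $[0,1]$. By the last display, $\sigma_{2\delta}(1-s,h(s;u))\le\chi_s(u+2\delta)-\chi_s(u)$. Therefore
\begin{equation}\label{eq:chain}
\int_0^\eps\sigma_{2\delta}(1-s,h(s;u))\,du\le2\delta .
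\end{equation}

Write $q_i$ and $r_i$ for their values along the path. By \eqref{eq:F},
\[
F(1,u\one)=\sum_i\psi_i(h_i(1;u))+\int_0^1\Big(\partial_tF-\frac12\sum_ir_i(1-q_i)\Big)ds .
\]
Since $\psi_i$ is increasing and concave, $\psi_i(h_i(1;u))\ge\int_0^1\psi_i(r_i)\,ds$. By the choice of $r_i$,
\[
F(1,u\one)\ge\int_0^1\Big(\partial_tF+\sum_i\psi^*_{i,\Lambda}(q_i)\Big)ds\ge\min\varphi^\Lambda-\int_0^1|\partial_tF-\cH(q)|\,ds .
\]
Average over $u\in[0,\eps]$, using Lemma~\ref{lem:dt}, \eqref{eq:chain} and $F(1,u\one)\le F(1,0)+N\eps/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Propositions \ref{prop:reduce}, \ref{prop:upper} and \ref{prop:lower} with \eqref{eq:cap2}. Divide by $N$, and let $N\to\infty$, then $\delta\to0$, then $\eta,\eps\to0$ and $\Lambda\to\infty$.
\end{proof}

\section{Solving the variational problem}\label{sec:var}

\subsection{The minimal mean squared error}

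\begin{proof}[Proof of Corollary~\ref{cor:mmse}]
The combined channel satisfies \eqref{eq:KL} with constant $\kappa_{ij}+\lambda\kappa'_{ij}/2$. Its function $\iota$ exceeds $\iota_{ij}(v)$ by $I(s;y'\mid y,m)$. This is one half of the integral, over signal-to-noise ratios in $[0,\lambda\kappa_{ij}']$, of a minimal mean squared error. That error is at most $v$. Since the Gaussian maximizes entropy at fixed variance, it is at least $v\exp(-2I(s;y,y'\mid m))=v-o(1)$.

So the potential of the combined model is $\varphi_\lambda+o(N)$, uniformly in $q$. By Theorem~\ref{thm:main}, the difference between the functions
\[
\lambda\mapsto\frac{I(X;Y,Y')}{NM}\qquad\text{and}\qquad\lambda\mapsto\frac1N\min\varphi_\lambda
\]
tends to $0$. Both are concave and uniformly Lipschitz. Hence the difference of their derivatives tends to $0$ in $L^1([0,a])$. The first derivative is $\frac1{2NM}\sum_{i<j}\kappa'_{ij}\mathrm{MMSE}_{ij}(\lambda)$. The second, where it exists, is $\frac1{2NM}\sum_{i<j}\kappa'_{ij}(1-q^\lambda_iq^\lambda_j)$.
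\end{proof}

\subsection{Symmetry of the minimizers}

\begin{lem}[Symmetric minimizers]\label{lem:sym}
The potential $\varphi$ has a minimizer that is invariant under every permutation of $[N]$ preserving the priors and the channels.
\end{lem}

\begin{proof}
The function $\Psi(p)=-\iota_{ij}(1-p)$ is convex and non-decreasing. Let $0\le a\le a'$ and $0\le b\le b'$. The interval $[ab',a'b']$ is at least as long as $[ab,a'b]$ and does not start to its left. So $\Psi(a'b')-\Psi(ab')\ge\Psi(a'b)-\Psi(ab)$. It follows that
\[
\varphi(q\vee q')+\varphi(q\wedge q')\le\varphi(q)+\varphi(q').
\]
The coordinatewise maximum of two minimizers is therefore a minimizer. Take the maximum over the orbit of any minimizer.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:block}]
For part (1), Lemma~\ref{lem:sym} lets us restrict to vectors that are constant on each $I_s$, and we pass to the limit.

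For part (2), we have $\iota_{ij}=p_{ij}\iota$. Since $\iota$ is concave and non-decreasing,
\[
\iota(1-q_iq_j)\ge\tfrac12\big(\iota(1-q_i^2)+\iota(1-q_j^2)\big).
\]
Hence $\varphi(q)\ge\sum_i\big(\frac c2\iota(1-q_i^2)+\psi^*(q_i)\big)$, with equality when $q$ is constant.
\end{proof}

\subsection{Standard Gaussian prior}

\begin{proof}[Proof of Theorem~\ref{thm:completion}]
Here $\iota_{st}(v)=\frac12c_{st}\log(1+v/\Delta_{st})$ and $\psi^*(q)=-\frac12(\log(1-q)+q)$. By Corollary~\ref{cor:block}, the limit of $I(X;Y)/(NM)$ is the minimum of the right side $\Phi(q)$ of \eqref{eq:complMI}.

\emph{Step 1: the minimizer.} The function $\Phi$ tends to infinity as any $q_s\to1$. Its derivative in $q_s$ is $\rho_s/2$ times the difference between the two sides of \eqref{eq:fixed}. At $q_s=0$ this derivative is nonpositive. So every minimizer solves \eqref{eq:fixed}. By irreducibility, a solution is either zero or strictly positive.

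In the variables $r_s=q_s/(1-q_s)$, the equations read $r=T(r)$, where
\[
T_s(r)=\sum_t\frac{\rho_tc_{st}\,r_t}{1+\Delta_{st}(1+r_t)+r_t/(1+r_s)} .
\]
The map $T$ is non-decreasing in every coordinate. For positive $r$ and $\theta\in(0,1)$, we have $T(\theta r)>\theta T(r)$ coordinatewise. Suppose that $r$ and $r'$ are positive fixed points and that $\theta=\min_s r'_s/r_s<1$. Then $r'=T(r')\ge T(\theta r)>\theta r$, which is a contradiction. So there is at most one positive fixed point.

Let $B_{st}=\rho_tc_{st}/(1+\Delta_{st})$. Its Perron--Frobenius eigenvalue is $\lambda_*$. We have $T(r)<Br$ for positive $r$, so a positive fixed point forces $\lambda_*>1$. Conversely, suppose that $\lambda_*>1$, and let $a$ be the positive eigenvector of $B$. Then
\[
\Phi(\eps a)-\Phi(0)=\frac{\eps^2}4(1-\lambda_*)\sum_s\rho_sa_s^2+O(\eps^3),
\]
so $0$ is not a minimizer. In all cases $\Phi$ has a unique minimizer, namely the vector $q$ of the theorem.

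\emph{Step 2: the error.} Fix $i\in I_s$ and $j\in I_t$ with $c_{st}>0$, and put $v=1-q_sq_t$. Add the observation $Y'$ of Corollary~\ref{cor:mmse}, with $\kappa'=M/N$ on the block $I_s\times I_t$ and $\kappa'=0$ elsewhere. The normalized mutual information is concave in $\lambda$ and in $c_{st}$. Its limit is a minimum over $[0,1]^n$ of functions that are affine in these two parameters. All minimizers tend to $q$ as $\lambda\to0$.

Let $\cD^\lambda$ consist of $Y'$ and of $Y$ with the entry $ij$ removed. Let $y=S_{ij}+\sqrt{\Delta_{st}}\,z$ be a fresh observation. Up to positive factors that converge, the derivatives of the normalized mutual information in $\lambda$ and in $c_{st}$ are $\mathrm{MMSE}_{ij}(\lambda)$ and $I(S_{ij};y\mid\cD^\lambda)$. By concavity, their limit points lie between the one-sided derivatives of the limit. Hence, letting $N\to\infty$ and then $\lambda\downarrow0$,
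\[
\mathrm{MMSE}_{ij}(\lambda)\to v,\qquad I(S_{ij};y\mid\cD^\lambda)\to\tfrac12\log(1+v/\Delta_{st}).
\]
The second limit also holds at $\lambda=0$, because $c_{st}>0$ can be varied in both directions. It follows that
\[
I(y;Y'\mid\cD^0)=I(S_{ij};y\mid\cD^0)-I(S_{ij};y\mid\cD^\lambda)\to0 .
\]
By Pinsker's inequality and the boundedness of $\E y^4$, the difference $\E[y\mid\cD^\lambda]-\E[y\mid\cD^0]$ tends to $0$ in $L^2$. These conditional expectations equal those of $S_{ij}$. The entry $ij$ is observed with probability $o(1)$, so removing it changes the errors by $o(1)$. Therefore the error given $Y$ alone also tends to $v$.
\end{proof}

\end{document}
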